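\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Chiral deformations and the generalized Cardy formula]{Chiral Deformations at Finite Coupling and the Generalized Cardy Formula}
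\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study chiral deformations of conformal field theories on elliptic curves at finite values of the couplings. We introduce an elliptic condition on local Hamiltonians of the chiral boson, which does not involve integrability. Under this condition we prove that the deformed genus one partition function has a high temperature limit, and that the series produced by contact terms is the asymptotic expansion of this limit. This leads to a Cardy formula for the quantum KdV generalized Gibbs ensemble of every compact unitary conformal field theory with central charge $c>1$, and for the joint density of states of the energy and the first nontrivial KdV charge.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Physical background}

\subsubsection{Contact terms and chiral deformations}
Let $v$ be a holomorphic field in a conformal field theory with stress tensor $T$, and let $\oint_Rv$ be its zero mode on a circle of radius $R$. The generalized character
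\begin{equation}\label{Z}
Z_R=\Tr\exp\Big(-\oint_R(\beta T+\alpha v)\Big)
\end{equation}
is a deformed partition function on the elliptic curve of modulus $i\beta/2\pi R$. Following Douglas \cite{Douglas}, Dijkgraaf \cite{Dijk} showed that its modular behaviour is governed by contact terms, provided that $v$ lies in a commuting family closed under them. Gui-Li-Tang \cite{GLT} defined the contact operations $B$, $C$ inside a vertex algebra and proved Dijkgraaf's master equation. Without the closure hypothesis, a formula for the modular transform of \eqref{Z} was conjectured in \cite{DKSSW} and established by Ashok-Sengupta-Sudhakar-Watts \cite{ASSW}. All of these results are identities of formal power series in the couplings.

\subsubsection{Cardy's formula and generalized Gibbs ensembles}
The main use of modular invariance is Cardy's formula \cite{Cardy}
\[
\lim_{R\to\infty}R^{-1}\log Z_R\big|_{\alpha=0}=\frac{\pi^2c}{6\beta},
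\]
which counts the states of high energy. Every conformal field theory also carries the commuting quantum KdV charges $I_1,I_3,I_5,\dots$ \cite{BLZ}, where
\begin{equation}\label{I3}
I_3=2\sum_{n>0}L_{-n}L_n+L_0^2-\frac{c+2}{12}L_0+\frac{c(5c+22)}{2880}.
\end{equation}
One would like a Cardy formula that keeps track of these charges. The analogous question for a spin three charge arose from higher spin black holes \cite{GK}. For the KdV charges, the coefficients of the expansion in $\alpha$ are studied in \cite{MNRT1,MNRT2}, and the expansion at large $c$ in \cite{DP}.

\subsubsection{Finite coupling}
The formal theory does not decide what happens at a fixed $\alpha>0$. The trace with $I_3$ is infinite for every $\alpha<0$, so there is no analyticity at $\alpha=0$. The expansion is made at fixed $R$, whereas Cardy's limit takes $R\to\infty$ first. A set of states of thermal probability $e^{-\sqrt R}$ can be invisible at every order in $\alpha$ and still dominate \eqref{Z}.

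Exact results are available for free fields \cite{DW,Downing,KW}, where the trace is an infinite product and the formal modular transform misses nonperturbative terms. A thermodynamic Bethe ansatz has been proposed for the Lee-Yang model \cite{DK}. To our knowledge, even the existence of Cardy's limit at fixed $\alpha>0$ has not been proved for an interacting theory.

\subsection{Main results: mathematical formulation}

We prove that the limit exists, that it is universal, and that contact terms give its asymptotic expansion. There are three ingredients.
\begin{enumerate}
\item Dijkgraaf's integrable condition is replaced by an \emph{elliptic condition} (Definition \ref{elliptic}), which constrains only the component of highest weight.
\item An operator inequality (Proposition \ref{garding}) compares an elliptic Hamiltonian with its momentum cutoffs. It holds at arbitrary coupling and uniformly in $R$.
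\item For $c>1$, a sum over Virasoro primaries is equivalent in Cardy's limit to a chemical potential for one chiral fermion.
\end{enumerate}

For an element $v$ of a vertex algebra, define its \emph{contact series} by
\begin{equation}\label{contact}
v_0=v,\qquad (n+1)v_{n+1}=\frac12\sum_{i+j=n}(v_i)_{(1)}v_j .
\end{equation}
Thus $\sum s^nv_n$ is an integral curve of the vector field $w\mapsto\frac12w_{(1)}w$. Modulo total derivatives this vector field is the contact term $C(w,w)$ of \cite{GLT}. Up to normalization, \eqref{contact} is the recursion of \cite{DKSSW,ASSW}.

Let $u$ be the current of the chiral boson, and let $\F$ be the sum of its Fock modules of integral charge.

\begin{thm}[Theorems \ref{existence} and \ref{expansion}]
For every elliptic field $v$ of the chiral boson, the limit
\[
p(v)=\lim_{R\to\infty}R^{-1}\log\Tr_\F e^{-\oint_Rv}
\]
exists. If $v$ has weight at least $3$, $\beta>0$ and $\mu\in\R$, then as $\alpha\to0^+$
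\[
p\Big(\frac\beta2u^2-\mu u+\alpha v\Big)\sim\frac{\pi^2}{6\beta}+\frac{\mu^2}{2\beta}+\sum_{n\ge0}(-\alpha)^{n+1}\beta^{-n}\omega(v_n),
\]
where $\omega$ is the thermal one-point function of the free theory on the line.
\end{thm}

We call a unitary positive energy Virasoro module $M$ of central charge $c$ a \emph{Cardy module} if
\[
R^{-1}\log\Tr_Me^{-L_0/R}\longrightarrow\pi^2c/6 .
\]
The moonshine module, the even lattice theories and the integrable affine modules are examples, by modular invariance.

\begin{thm}[Generalized Cardy formula, Theorem \ref{cardy}]
Let $M$ be a Cardy module with $c>1$, and let $v$ be an elliptic element of the Virasoro vertex algebra. Then
\[
f_c(v)=\lim_{R\to\infty}R^{-1}\log\Tr_Me^{-\oint_Rv}
\]
exists and does not depend on $M$. If $v$ has weight at least $3$ and $\beta>0$, then as $\alpha\to0^+$
\begin{equation}\label{series}
f_c(\beta T+\alpha v)\sim\frac{\pi^2c}{6\beta}+\sum_{n\ge0}(-\alpha)^{n+1}\beta^{-n}\,\big\langle0\big|\,o\big((2\pi i/\beta)^{\deg}v_n\big)\big|0\big\rangle .
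\end{equation}
The densities $J_3$ and $J_5$ of the charges $I_3$ and $I_5$ are elliptic for every $c>1$.
\end{thm}

Here $o$ is the zero mode on the unit circle and $\deg$ is the weight grading. The right hand side of \eqref{series} is the vacuum term of the formal modular transform. For $v=J_3$ its first terms are the known ones \cite{MNRT1}:
\[
\frac{\pi^2c}{6\beta}-\frac{\pi^4c(5c+22)}{180\beta^4}\,\alpha+\frac{\pi^6c(5c+22)(7c+74)}{1890\beta^7}\,\alpha^2-\cdots.
\]
Corollary \ref{full} extends the theorem to full conformal field theories, rational or not.

\begin{thm}[Density of states, Theorem \ref{states}]
Let $M$ be a Cardy module with $c>1$. Let $\mathcal N(N,x,\eta)$ be the number of joint eigenvalues of $L_0$ and $I_3$ on $M$, with multiplicity, such that $|L_0-N|\le\eta N$ and $I_3\le(x+\eta)N^2$. Then
\[
\lim_{\eta\to0^+}\lim_{N\to\infty}\frac{\log\mathcal N(N,x,\eta)}{\sqrt N}=s_c(x):=\inf_{\beta\in\R,\ \alpha>0}\big(f_c(\beta T+\alpha J_3)+\beta+\alpha x\big),
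\]
where the inner limit may be read as $\limsup$ or as $\liminf$. The concave function $s_c$ is $-\infty$ for $x<1$, and $s_c(1)=2\pi\sqrt{(c-1)/6}$. It equals Cardy's value $2\pi\sqrt{c/6}$ exactly when $x\ge1+\frac{22}{5c}$.
\end{thm}

We do not obtain a closed formula for $f_c$, and we do not prove that it is analytic or that \eqref{series} is Borel summable. Among the KdV charges we verify ellipticity only for $I_3$ and $I_5$. The Virasoro results do not cover $c\le1$.

\subsection{Organization}
In Section \ref{local} we define the elliptic condition and prove the operator inequalities. In Section \ref{global} we construct the high temperature limit, derive the contact series, and prove the Cardy formula and the formula for the density of states. The proof of the asymptotic expansion is postponed to Subsection \ref{proofexp}. Appendix \ref{kdv} treats the KdV charges.

\section{The elliptic condition and momentum cutoffs}\label{local}

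Throughout $R\ge1$. Constants $C$ may depend on the fields under consideration, but never on $R$ or on the cutoff $\Lambda$. Our Hamiltonians preserve the finite dimensional eigenspaces of $L_0$, so inequalities and traces can be read one eigenspace at a time.

We use the min-max principle, the Golden-Thompson inequality, and the Gibbs principle $\log\Tr e^{-H}=\max_\rho\big(S(\rho)-\rho(H)\big)$. For the Gibbs state $\rho_H$ of $H$, the last one gives
\begin{equation}\label{PB}
\rho_H(X)\le\log\Tr e^{-H+X}-\log\Tr e^{-H}.
\end{equation}

\subsection{Fields on the cylinder}

Let $V$ be a $\Z_{\ge0}$-graded conformal vertex algebra with translation operator $\p$ and conformal vector $T$. We write $v\equiv w$ if $v-w\in\p V$. On a positive energy module, Zhu's change of coordinate \cite{Zhu} gives fields $Y[v,x]$ on $\C/2\pi i\Z$ with $Y[\p v,x]=\p_xY[v,x]$ and
\begin{equation}\label{OPE}
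\begin{aligned}
Y[v,x]Y[w,x']&=\sum_n\frac{Y[v_{(n)}w,x']}{(x-x')^{n+1}},\\
Y[T,x]&=\sum_n\Big(L_n-\frac c{24}\delta_{n,0}\Big)e^{-nx}.
\end{aligned}
\end{equation}
Let $o(v)$ be the constant Fourier mode of $Y[v,x]$. It commutes with $L_0$ and vanishes on $\p V$. For $v$ of weight $j$ we put
\[
v(x)=R^{-j}Y[v,x/R],\qquad \oint_Rv=\int_0^{2\pi iR}v(x)\frac{dx}{2\pi i}=R^{1-j}o(v),
\]
and extend linearly.

The chiral boson $\B$ is generated by $u$, with $Y[u,x]=\sum a_ne^{-nx}$ and $[a_n,a_{n'}]=n\delta_{n+n',0}$. Its Fock module $\F_m$, $m\in\C$, has $a_0=m$. We identify all $\F_m$ with one Hilbert space of oscillators, in which $a_n^\dagger=a_{-n}$ for $n\ne0$. The \emph{level} is the eigenvalue of $\sum_{n>0}a_{-n}a_n$.

By the boson-fermion correspondence \cite{KR}, $\F=\bigoplus_{m\in\Z}\F_m$ is the Fock space of
\[
\psi(x)=R^{-1/2}\sum_k\psi_ke^{kx},\qquad\psi^*(x)=R^{-1/2}\sum_k\psi_k^*e^{-kx},
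\]
where $k\in R^{-1}(\Z+\frac12)$ and the modes $k<0$ are filled in the vacuum. The space $\B$ is spanned by the normally ordered monomials containing equally many factors $\p^a\psi$ and $\p^a\psi^*$. Put $w_j=(\p^j\psi)\psi^*$, so that $w_0=u$ and $w_1\equiv\frac12u^2$.

The annihilators of particles and holes are $b_k=\psi^*_k$ for $k>0$ and $b_k=\psi_k$ for $k<0$. Put $n_k=b_k^\dagger b_k$ and $\jb k=1+|k|$. Then $\oint_Rw_j$ is $\sum\sgn(k)k^jn_k$ plus a constant. For $I\subset[0,\infty)$ we define
\[
D_s(I)=\sum_{|k|\in I}\jb k^sn_k,\qquad D_s=D_s[0,\infty).
\]

\subsection{Vertices and the dyadic estimate}

A \emph{vertex} is an operator
\[
\mathcal O=\int_0^{2\pi R}\phi_1(y)^\dagger\cdots\phi_l(y)^\dagger\,\phi_{l+1}(y)\cdots\phi_{l+l'}(y)\,\frac{dy}{2\pi}
\]
with $l,l'\ge1$ and $l+l'$ even, whose \emph{legs} are
\[
\phi_j(y)=R^{-1/2}\sum_kg_j(k)\,k^{a_j}e^{-i|k|y}\,b_k,\qquad a_j\in\Z_{\ge0}.
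\]
Each multiplier $g_j$ is supported on a half-line $\pm k>0$ and satisfies $|g_j|\le1$. The weight of $\mathcal O$ is $\sum(a_j+\frac12)$. The integral over $y$ forces the created momenta $|k|$ and the annihilated ones to have the same sum.

Normal ordering in $\B$ subtracts the contraction $1/x$, while normal ordering of the $b_k$ subtracts $1/\big(2R\sinh(x/2R)\big)$. The Taylor coefficients of the difference are $O(R^{-2})$. By Wick's theorem, if $v\in\B$ has components of weights $1,\dots,d$, then $\oint_Rv$ is a constant $O(R^{-1})$ plus a combination of finitely many vertices of weight at most $d$. Their multipliers are indicator functions, and their coefficients are polynomials in $1/R$. Terms with $l=0$ or $l'=0$ vanish by conservation of momentum.

We write $|X|\le Y$ if $|\jb{\Psi,X\Psi}|\le\jb{\Psi,Y\Psi}$ for all $\Psi$.

\begin{lem}\label{dyadic}
There are constants $A$, $C$, depending only on $d$, such that the following holds for every vertex $\mathcal O$ of weight at most $d$ and every $\Lambda\ge A$.
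\begin{enumerate}
\item $|\mathcal O|\le CD_{d-1}$.
\item If some $g_j$ vanishes for $|k|<\Lambda$, then $|\mathcal O|\le CD_{d-1}[\Lambda/A,\infty)$.
\item If in addition some $g_{j'}$ vanishes for $|k|>2\Lambda$, then
\[
|\mathcal O|\le C\sum_{|k|\ge\Lambda/A}(\Lambda/\jb k)^{1/2}\jb k^{d-1}n_k .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Split each leg into the shells $\lambda\le\jb k<2\lambda$, $\lambda=1,2,4,\dots$. Let $N_\lambda$ be the expectation in $\Psi$ of the number of excitations in a shell. A shell has $O(\lambda R)$ modes, so the anticommutation relations and Parseval's identity give
\[
\|\phi_{j,\lambda}(y)\|\le C\lambda^{a_j+1/2},\qquad\int_0^{2\pi R}\|\phi_{j,\lambda}(y)\Psi\|^2dy\le C\lambda^{2a_j}N_\lambda .
\]
Fix a shell $\lambda_j$ for each leg. Let $\lambda=\lambda_i$ be the largest among the creators, and $\lambda'=\lambda_{i'}$ the largest among the annihilators. By conservation of momentum the term vanishes unless $C^{-1}\le\lambda/\lambda'\le C$.

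Anticommute leg $i$ to the far left and leg $i'$ to the far right. By Cauchy-Schwarz, the expectation of the term is at most
\[
C\lambda^{a_i+a_{i'}}(N_\lambda+N_{\lambda'})\prod_{j\ne i,i'}\lambda_j^{a_j+1/2}.
\]
Summing over the remaining shells $\lambda_j\le C\lambda$ gives $C\lambda^{d-1}(N_\lambda+N_{\lambda'})$. This proves (1). In (2), only $\lambda,\lambda'\ge\Lambda/C$ occur. In (3), either $j'\in\{i,i'\}$ and then $\lambda\le C\Lambda$, or the sum over $\lambda_{j'}$ stops at $C\Lambda$. In both cases we may insert the factor $(\Lambda/\lambda)^{1/2}$.
\end{proof}

\subsection{The elliptic condition}

\begin{defn}\label{elliptic}
Let $v=v^{(1)}+\dots+v^{(d)}\in\B$, where $v^{(j)}$ has weight $j$ and $d\ge2$. We call $v$ \emph{Hermitian} if every $o(v^{(j)})$ is symmetric on $\F$. We call it \emph{elliptic of weight $d$} if in addition, at $R=1$,
\[
o(v^{(d)})\ge\gamma D_{d-1}-C\qquad\text{for some }\gamma>0.
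\]
\end{defn}

Rescale this inequality and apply Lemma \ref{dyadic} (1) to the lower components. With a new $\gamma>0$, we obtain for all $R$
\begin{equation}\label{coercive}
\oint_Rv\ge2\gamma D_{d-1}-CD_0-C .
\end{equation}
Since $n_k\le1$, we have $D_0\le\epsilon D_{d-1}+C_\epsilon R$ for every $\epsilon>0$. Hence
\begin{equation}\label{coercive2}
D_{d-1}\le C\Big(\oint_Rv+CR\Big).
\end{equation}
By Lemma \ref{dyadic} (1), the elliptic fields of weight $d$ form an open convex cone in the finite dimensional space of Hermitian fields of weight at most $d$.

\begin{eg}
Let $d$ be even. The $W_{1+\infty}$ current $w_{d-1}$ is elliptic. It stays elliptic after adding any nonnegative multiple of $u\,\p^{d-2}u$ and any Hermitian field of lower weight. For an arbitrary Hermitian $v$ of weight at most $d$, the field $v+\lambda w_{d-1}$ is elliptic when $\lambda$ is large. No commutation relation is required in these examples.
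\end{eg}

\subsection{Momentum cutoffs}

A \emph{cutoff at scale $\Lambda$} is an even function $\chi:\R\to[0,1]$ equal to $1$ for $|k|<\Lambda$ and to $0$ for $|k|>2\Lambda$. For $H=\oint_Rv$, let $H_\chi$ be obtained by multiplying every $g_j$ by $\chi$. For the sharp cutoff $\chi=1_{|k|<\Lambda}$ we write $H^\Lambda$. It acts only on the Fock space $\F_R^\Lambda$ of the modes $|k|<\Lambda$, and there it is the compression of $H$.

\begin{prop}\label{garding}
Let $v$ be elliptic of weight $d$. There are $A\ge2$, $C$ and $\gamma>0$ such that, for every cutoff $\chi$ at a scale $\Lambda\ge A$,
\begin{align*}
H-H_\chi&\le CD_{d-1}[\Lambda/A,\infty),\\
H-H_\chi&\ge\gamma D_{d-1}[\Lambda,\infty)-CD_{d-1}[\Lambda/A,A\Lambda]-C .
\end{align*}
\end{prop}

\begin{proof}
Split every leg into the ranges $|k|<\Lambda$, $\Lambda\le|k|\le2\Lambda$ and $|k|>2\Lambda$. In $H-H_\chi$ the terms with all legs in the first range cancel, so Lemma \ref{dyadic} (2) gives the upper bound.

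Let $H'$ be the sum of the terms with all legs in the third range. Vertices are normally ordered. Hence $H'$ is, up to a bounded constant, the compression of $H$ to the states without excitations in the first two ranges. By \eqref{coercive},
\[
H'\ge2\gamma D_{d-1}(2\Lambda,\infty)-CD_0(2\Lambda,\infty)-C .
\]
All other terms are covered by Lemma \ref{dyadic} (3). Enlarge $A$. For $|k|>A\Lambda$, these terms and $CD_0$ then cost together at most $\gamma\jb k^{d-1}n_k$. The contribution of the smaller momenta is bounded by $CD_{d-1}[\Lambda/A,A\Lambda]$.
\end{proof}

\section{Genus one partition function and the generalized Cardy formula}\label{global}

\subsection{The high temperature limit}

For elliptic $v$ and $H=\oint_Rv$, put $Z_R=\Tr_\F e^{-H}$ and $Z_R^\Lambda=\Tr_{\F^\Lambda_R}e^{-H^\Lambda}$. We first remove the cutoff uniformly in $R$.

\begin{lem}\label{UV}
For large $\Lambda$ we have $0\le\log Z_R-\log Z_R^\Lambda\le CR/\log\Lambda+C$.
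\end{lem}

\begin{proof}
By the min-max principle, $Z_R^\Lambda$ increases with $\Lambda$ and is at most $Z_R$. Let $\rho$ be the Gibbs state of $H$. The vacuum gives $\log Z_R\ge-C$. So \eqref{PB} with $X=\gamma D_{d-1}$, together with \eqref{coercive}, gives $\rho(D_{d-1})\le CR$.

The interval $[\sqrt\Lambda,\Lambda]$ contains at least $C^{-1}\log\Lambda$ disjoint intervals of the form $I=[\Lambda'/A,A\Lambda']$. One of them satisfies $\rho(D_{d-1}(I))\le CR/\log\Lambda$. By Proposition \ref{garding} and the Gibbs principle,
\begin{align*}
\log Z_R&=S(\rho)-\rho(H)\\
&\le S(\rho)-\rho\big(H^{\Lambda'}+\gamma D_{d-1}[\Lambda',\infty)\big)+CR/\log\Lambda+C\\
&\le\log Z_R^{\Lambda'}+\sum_{|k|\ge\Lambda'}e^{-\gamma\jb k}+CR/\log\Lambda+C .
\end{align*}
The sum is $O(Re^{-\gamma\sqrt\Lambda})$, and $Z_R^{\Lambda'}\le Z_R^\Lambda$.
\end{proof}

At a fixed cutoff the theory is close to a lattice model of finite range, and the usual cutting argument \cite{Ruelle} applies.

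\begin{lem}\label{glue}
Fix an integer $\Lambda$, a number $\eta>0$ and finitely many Hermitian fields. For every large integer $\ell$ and every $n\ge1$ there is a unitary identification $\F^\Lambda_{n\ell}\cong(\F^\Lambda_\ell)^{\otimes n}$ under which each of these fields satisfies
\[
\Big\|H^\Lambda_{n\ell}-\sum_{i=1}^n(H^\Lambda_\ell)_i\Big\|\le\eta n\ell .
\]
Here $H_R=\oint_Rv$, and $(\cdot)_i$ acts on the $i$-th factor.
\end{lem}

\begin{proof}
For integral $R$ there are $2\Lambda R$ modes. The operators
\[
c_j=(2\Lambda R)^{-1/2}\sum_{|k|<\Lambda}e^{-i\pi kj/\Lambda}\psi^*_k
\]
are lattice fermions on an antiperiodic ring of $2\Lambda R$ sites. Write $y=\pi(j+t)/\Lambda$ with $t\in[0,1]$. Each leg is
\[
R^{-1/2}\sum_{|k|<\Lambda}G_t(k)e^{-i\pi kj/\Lambda}\psi_k^*
\]
or the adjoint of such an operator, where $G_t(k)=G(k)e^{-i\pi kt/\Lambda}$ and $G$ is piecewise polynomial.

Replace $G_t$ by a partial sum $\widetilde G_t$ of its Fourier series on $[-\Lambda,\Lambda]$. The leg changes in norm by $(R^{-1}\sum_k|G_t-\widetilde G_t|^2)^{1/2}$. As $R\to\infty$ this tends to $\|G_t-\widetilde G_t\|_{L^2}$, which can be made as small as we like. Both statements are uniform in $t$. The new leg is a combination of the $c_{j+i}$ with $|i|\le i_0$, or of their adjoints, with coefficients independent of $R$.

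So for large $R$ the operator $H^\Lambda_R$ is within $\eta R/3$ of the sum of all translates of a fixed even polynomial in finitely many lattice fermions. Cutting a ring into $n$ equal rings alters only $O(n)$ of these translates. Their total norm is at most $\eta n\ell/3$ when $\ell$ is large.
\end{proof}

\begin{thm}\label{existence}
For elliptic $v$ the limit $p(v)=\lim_{R\to\infty}R^{-1}\log Z_R$ exists. It is convex and continuous on the cone of elliptic fields of weight $d$.
\end{thm}

\begin{proof}
By Lemma \ref{glue}, $|(n\ell)^{-1}\log Z^\Lambda_{n\ell}-\ell^{-1}\log Z^\Lambda_\ell|\le\eta$ for large $\ell$. Comparing $\ell$ and $\ell'$ with $\ell\ell'$ shows that $\ell^{-1}\log Z_\ell^\Lambda$ converges. By Lemma \ref{UV}, $R^{-1}\log Z_R$ converges along the integers. These functions of $v$ are convex, so the convergence is locally uniform. Finally $\oint_Rv=\oint_{\lfloor R\rfloor}v'$ for a field $v'$ that tends to $v$ as $R\to\infty$.
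\end{proof}

\subsection{Contact terms and the asymptotic expansion}

Fix $\beta>0$ and $\mu\in\R$. The Hamiltonian $H_0=\oint_R(\beta w_1-\mu u)$ is $\sum(\beta|k|-\mu\sgn k)n_k$ plus a constant $O(R^{-1})$. Therefore
\[
p_0:=p(\beta w_1-\mu u)=\frac{\pi^2}{6\beta}+\frac{\mu^2}{2\beta}.
\]
Its Gibbs state $\omega_R$ obeys Wick's theorem. By Poisson summation, for $0<\re x<\beta$,
\begin{equation}\label{S}
\omega_R\big(\psi(x)\psi^*(0)\big)=\sum_{j\in\Z}(-1)^jG(x+2\pi iRj),\qquad G(x)=\frac{\pi e^{\mu x/\beta}}{\beta\sin(\pi x/\beta)} .
\end{equation}
Let $\omega$ denote the correlators built from $G$ by Wick's theorem, and $\omega^{\rm c}$ their connected parts. For fields in $\B$, the function $\omega^{\rm c}$ is meromorphic, symmetric, translation invariant and $\beta$-periodic in each variable. It decays exponentially when the imaginary parts of the variables separate.

The two-point function in the lowest vector $|m\rangle\in\F_m$ at $R=1$ is $e^{mx}/(2\sinh\frac x2)$. Rescaling $x$ by $2\pi i/\beta$ turns it into $G$. One-point functions are polynomial in $m$, so
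\begin{equation}\label{onepoint}
\omega(v)=\big\langle m\big|\,o\big((2\pi i/\beta)^{\deg}v\big)\big|m\big\rangle,\qquad m=\frac{\mu}{2\pi i}.
\end{equation}

For $f_1,\dots,f_n\in\B$ define
\[
K(f_1,\dots,f_n)=\int\omega^{\rm c}\big(f_1(x_1);\dots;f_n(x_n)\big)\prod_{j<n}\frac{dx_j}{2\pi i},
\]
where $x_n=0$ and the contours are upward vertical lines with $\beta>\re x_1>\dots>\re x_{n-1}>0$. By translation invariance and periodicity, $K$ is cyclically symmetric. It vanishes if some $f_j$ is a total derivative. Put $K_n(v)=K(v,\dots,v)$.

Let $K_{n,R}$ be the $n$-th cumulant of $\oint_Rv$ in $\omega_R$. It is the analogous integral over $n$ circles. So \eqref{S} and dominated convergence give
\begin{equation}\label{cumlimit}
\lim_{R\to\infty}K_{n,R}/R=K_n(v).
\end{equation}
The next formula is the high temperature limit of the one in \cite{DKSSW,ASSW}. We include a short proof by the contour argument of \cite{Douglas,Dijk}.

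\begin{prop}\label{recursion}
For all $n\ge0$, $K_{n+1}(v)=(n+1)!\,\beta^{-n}\omega(v_n)$.
\end{prop}

\begin{proof}
Let $n\ge2$, and let $F$ be the integrand of $K_n(v)$ as a function of $x_1$. By periodicity, $\int F\,dx_1/2\pi i$ is $\beta^{-1}$ times the sum of the residues of $x_1F$ in a strip of width $\beta$. The poles in the strip are $x_2,\dots,x_n$. By \eqref{OPE}, the residue at $x_j$ replaces $v(x_j)$ by
\[
x_j\,(v_{(0)}v)(x_j)+(v_{(1)}v)(x_j).
\]
Put $f=\frac12v_{(1)}v$. Skew-symmetry gives $v_{(0)}v=\p f'$ with $f'\equiv f$. For $j<n$, integration by parts leaves $2f-f'\equiv f$. For $j=n$ we have $x_n=0$, and the result is $2f$. By cyclic symmetry,
\[
K_n(v)=\frac n\beta K(f,\underbrace{v,\dots,v}_{n-2})=\frac{n}{(n-1)\beta}\,(\mathcal DK_{n-1})(v),
\]
where $\mathcal D$ is differentiation along the vector field $w\mapsto\frac12w_{(1)}w$. Hence $K_{n+1}=(n+1)\beta^{-n}\mathcal D^nK_1$. Since $K_1=\omega$ is linear, \eqref{contact} gives $(\mathcal D^nK_1)(v)=n!\,\omega(v_n)$.
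\end{proof}

\begin{thm}\label{expansion}
Let $v$ be elliptic of weight $d\ge3$. For every $N$, as $\alpha\to0^+$,
\[
p(\beta w_1-\mu u+\alpha v)=p_0+\sum_{n=0}^{N-1}(-\alpha)^{n+1}\beta^{-n}\omega(v_n)+O(\alpha^{N+1}).
\]
\end{thm}

\begin{proof}
This is proved in Subsection \ref{proofexp}.
\end{proof}

\subsection{Virasoro modules and the Cardy formula}

From now on $c=1+12\kappa^2$ with $\kappa>0$, and we set
\[
\mu=2\pi\kappa,\qquad T=\tfrac12u^2+i\kappa\,\p u\in\B .
\]
This is the Feigin-Fuchs field with imaginary background charge. It was used in \cite{CLTW} to construct thermal states for $c>1$. It generates a copy of the Virasoro vertex algebra $\Vir_c$ in $\B$.

The second formula in \eqref{OPE} defines a Virasoro action on $\F_m$, with lowest weight $h=(m^2+\kappa^2)/2$. This action is unitary for real $m$. By the first formula, $Y[T,x]$ determines $Y[v,x]$ for all $v\in\Vir_c$. So $o(v)$ is the same whether it is computed in $\B$ or from this action.

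For $c>1$ and $h>0$ the Verma module is irreducible \cite{KR}, and it has the same character as $\F_m$. Hence $\F_m$ is the irreducible module $L(c,h)$ whenever $h>0$. In particular $\F_m\cong\F_{-m}$ for real $m$. For $h=0$, the module $L(c,0)$ is a subquotient of $\F_{i\kappa}$.

\begin{defn}
An element $v\in\Vir_c$ is \emph{elliptic} if the zero modes of its homogeneous components are symmetric in every unitary module, and $v$ is elliptic as an element of $\B$.
\end{defn}

Write $H_m$ for the action of $\oint_Rv$ on $\F_m$.

\begin{lem}\label{compare}
Let $v$ be elliptic. If $m\in\Z$, $m'\in\C$ and $|m'-m|\le\eta R$ with $\eta\le1$, then
\[
|H_{m'}-H_m|\le C\eta\,(H_m+CR).
\]
\end{lem}

\begin{proof}
Changing $m$ to $m'$ shifts $u(x)$ by $t=(m'-m)/R$. So $H_{m'}-H_m$ is the action on $\F_m$ of $\oint_R(e^{t\,\p/\p u}v-v)$. This field has weight less than $d$ and coefficients $O(\eta)$. Now apply Lemma \ref{dyadic} (1) and \eqref{coercive2}.
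\end{proof}

A Cardy module is a direct sum $M=\bigoplus_iL(c,h_i)$ with $h_i\ge0$. Put $m_i=\sqrt{2h_i-\kappa^2}$. All but finitely many $m_i$ are real and nonnegative. The others are imaginary, with $|m_i|\le\kappa$.

\begin{lem}\label{count}
Let $\eta>0$ and $X>0$.
\begin{enumerate}
\item For $x\ge0$, $\#\{i:\re m_i\le x\}\le C_\eta e^{(\mu+\eta)x}$.
\item For large $R$ and every $m\in[0,XR]$, there are at least $e^{\mu m}$ indices $i$ with $m_i$ real and $|m_i-m|\le\eta R$.
\end{enumerate}
\end{lem}

\begin{proof}
The character of $L(c,h)$ is $q^h/\prod_{n\ge1}(1-q^n)$, multiplied by $1-q$ if $h=0$. So for every $t>0$
\[
R^{-1}\log\sum_ie^{-th_i/R}\longrightarrow\frac{\pi^2(c-1)}{6t}=\frac{\mu^2}{2t}.
\]
Chebyshev's inequality with $R=x$ and $t=\mu$ gives (1).

The limit is differentiable in $t$. Therefore, under the weights $e^{-th_i/R}$, the variable $h_i/R^2$ concentrates at $\mu^2/2t^2$. That is, $m_i/R$ concentrates at $\xi=\mu/t$. So every fixed neighbourhood of $\xi$ contains at least
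\[
e^{R(\mu^2/2t+t\xi^2/2-o(1))}=e^{R(\mu\xi-o(1))}
\]
of the numbers $m_i/R$. Apply this to finitely many $\xi$, spaced by $\eta/4$, and choose $\xi$ between $m/R+\eta/4$ and $m/R+\eta/2$. This gives (2).
\end{proof}

\begin{thm}\label{cardy}
For a Cardy module $M$ with $c>1$ and an elliptic $v\in\Vir_c$,
\[
\lim_{R\to\infty}R^{-1}\log\Tr_Me^{-\oint_Rv}=f_c(v):=p(v-2\pi\kappa u).
\]
If $v$ has weight at least $3$, the expansion \eqref{series} holds. The fields $J_3$ and $J_5$ are elliptic.
\end{thm}

\begin{proof}
Note that $\oint_Ru=m$ on $\F_m$. Let $\eta>0$ be small.

\emph{Upper bound.} The eigenvalues of $\oint_Rv$ on $L(c,h_i)$ are among those of $H_{m_i}$. Triangularize $H_{m_i}$ in an orthonormal basis. The real parts of its eigenvalues are then diagonal entries of its Hermitian part $\re H_{m_i}$. By convexity of the exponential, the trace over $L(c,h_i)$ is at most $\Tr e^{-\re H_{m_i}}$.

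For $m=\lfloor\re m_i\rfloor$ and large $R$, Lemma \ref{compare} gives $\re H_{m_i}\ge(1-\eta)H_m-C\eta R$. By Lemma \ref{count} (1),
\[
\Tr_Me^{-\oint_Rv}\le C_\eta e^{C\eta R}\sum_{m\in\Z}e^{(\mu+\eta)m}\Tr e^{-(1-\eta)H_m}.
\]
So the $\limsup$ is at most $p\big((1-\eta)v-(\mu+\eta)u\big)+C\eta$.

\emph{Lower bound.} Consider $\Sigma=\sum_{m\in\Z}e^{\mu m}\Tr e^{-(1+C\eta)H_m}$, with $C$ as in Lemma \ref{compare}. By \eqref{coercive}, this sum stays below $e^{CR}$ after the insertion of a factor $e^{|m|}$. Also $\Sigma\ge e^{-C}$. So the terms with $|m|>XR$ are negligible for some fixed $X$. Since $\F_m\cong\F_{-m}$, there is an $m\in[0,XR]$ whose term is at least $\Sigma/CR$.

Lemma \ref{count} (2) provides $e^{\mu m}$ summands of $M$ with $|m_i-m|\le\eta R$. On each of them $H_{m_i}\le(1+C\eta)H_m+C'\eta R$. So the $\liminf$ is at least $p\big((1+C\eta)v-\mu u\big)-C'\eta$. Letting $\eta\to0$ and using the continuity of $p$ gives the limit.

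\emph{Expansion.} We have $T\equiv w_1$ and $p_0=\pi^2c/6\beta$. All $v_n$ lie in $\Vir_c$. In \eqref{onepoint} we have $m=-i\kappa$, so $|m\rangle$ has Virasoro weight $h=0$. Hence its expectation values on $\Vir_c$ are those of the vacuum, and Theorem \ref{expansion} gives \eqref{series}. The last assertion is Proposition \ref{kdvelliptic}.
\end{proof}

\begin{cor}\label{full}
Let $\mathcal H$ be a unitary positive energy module for two commuting Virasoro algebras with $c,\bar c>1$. Suppose that for all $t,\bar t>0$
\[
R^{-1}\log\Tr_{\mathcal H}e^{-(tL_0+\bar t\bar L_0)/R}\longrightarrow\frac{\pi^2c}{6t}+\frac{\pi^2\bar c}{6\bar t},
\]
as modular invariance implies for a compact unitary conformal field theory. Then for elliptic $v$ and $\bar v$,
\[
R^{-1}\log\Tr_{\mathcal H}e^{-\oint_Rv-\oint_R\bar v}\longrightarrow f_c(v)+f_{\bar c}(\bar v).
\]
\end{cor}

\begin{proof}
The proof of Lemma \ref{count}, with two parameters $t,\bar t$, gives the same statements for the pairs $(m_i,\bar m_i)$, with $\mu m+\bar\mu\bar m$ in place of $\mu m$. For (1), first enlarge $x$ and $\bar x$ so that each is at least a small fixed fraction of $R=x+\bar x$. Then $t$ and $\bar t$ stay in a compact set, on which the convergence is uniform by convexity. The trace over an irreducible summand is a product of two factors, and both bounds in the proof of Theorem \ref{cardy} apply to each factor.
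\end{proof}

\subsection{The density of states}

We have not shown that $f_c$ is differentiable, so we prove the lower bound for the number of states directly.

\begin{thm}\label{states}
For a Cardy module with $c>1$ and every $x\in\R$,
\[
\lim_{\eta\to0^+}\limsup_{N\to\infty}\frac{\log\mathcal N(N,x,\eta)}{\sqrt N}=\lim_{\eta\to0^+}\liminf_{N\to\infty}\frac{\log\mathcal N(N,x,\eta)}{\sqrt N}=s_c(x).
\]
Moreover $s_c(x)=-\infty$ for $x<1$, and $s_c(1)=2\pi\sqrt{(c-1)/6}$. We have $s_c(x)\le2\pi\sqrt{c/6}$, with equality if and only if $x\ge x_*:=1+\frac{22}{5c}$.
\end{thm}

\begin{proof}
Put $W=\oint_Ru$, $P=\oint_RT$ and $Q=\oint_RJ_3$. For $R\sim\sqrt N$, the conditions defining $\mathcal N$ say that $P/R$ is near $1$ and that $Q/R$ is at most about $x$. The upper bound follows from Theorem \ref{cardy} and Chebyshev's inequality. For the lower bound we may assume that $s=s_c(x)$ is finite.

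\emph{Step 1: one block.} Let $X$ be large, and let $\mathcal K$ be the set $|\beta|\le X$, $X^{-1}\le\alpha\le X$. In Steps 1--3 the constants do not depend on $X$. By Lemma \ref{UV}, Theorem \ref{existence} and convexity, we can choose integers $\Lambda$ and then $\ell$ such that
\[
\ell^{-1}\log Z^\Lambda_\ell(\beta T+\alpha J_3-\mu u)\ge f_c(\beta T+\alpha J_3)-X^{-1}\qquad\text{on }\mathcal K .
\]
We also require Lemma \ref{glue} to hold with $\eta=X^{-1}$ for $u$, $T$ and $J_3$.

The operators $W$, $P$, $Q^\Lambda$ commute on $\F_\ell^\Lambda$. For a probability distribution on a joint eigenbasis, denote the entropy by $\ell\sigma$ and the three means by $\ell(\bar m,e,q)$. By the Gibbs principle and the minimax theorem, there is a distribution with
\[
\sigma+\mu\bar m-\beta(e-1)-\alpha(q-x)\ge s-X^{-1}\qquad\text{for all }(\beta,\alpha)\in\mathcal K .
\]
The Gibbs principle for $P-\mu W$ gives $\sigma+\mu\bar m\le e+C$, and $q\ge0$ by \eqref{I3fock}. Taking $(\beta,\alpha)=(\pm X,X^{-1})$, $(0,X)$ and $(0,X^{-1})$ in turn, we find
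\[
|e-1|\le C/X,\qquad q\le x+C/X,\qquad\sigma+\mu\bar m\ge s-C/X .
\]
Also $|\bar m|\le C$, since $m^2/2-1/24\le o(T)$ on $\F_m$.

\emph{Step 2: many blocks.} Let $R=n\ell$. Consider the products of eigenvectors whose empirical distribution is closest to the chosen one. They span a space of dimension $e^{R(\sigma-o(1))}$. By Lemma \ref{glue}, on this space
\[
(W-R\bar m)^2+(P-Re)^2+(Q^\Lambda-Rq)^2\le12R^2/X^2
\]
as a quadratic form, when $n$ is large. By the min-max principle, $(W,P,Q^\Lambda)$ has at least that many joint eigenvalues within $4R/X$ of $R(\bar m,e,q)$.

There are only polynomially many choices of charge and level. So one level of one $\F_m$ contains $e^{R(\sigma-o(1))}$ of these eigenvectors. On that level $Q^\Lambda$ is a compression of $Q$. Hence $Q$ has at least as many eigenvalues there below $R(x+C/X)$. We may replace $m$ by $|m|$.

\emph{Step 3: passage to $M$.} By Lemma \ref{count} (2), at least $e^{\mu|m|}$ summands of $M$ have $\big|m_i-|m|\big|\le R/X$. On the same level of each of them, $L_0/R^2=1+O(1/X)$. By Lemma \ref{compare} and the min-max principle, $Q$ has $e^{R(\sigma-o(1))}$ eigenvalues there below $R(x+C/X)$, with a larger $C$. Take for $R$ the multiple of $\ell$ nearest to $\sqrt N$. For $\eta\ge C/X$ we obtain
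\[
\liminf_{N\to\infty}N^{-1/2}\log\mathcal N(N,x,\eta)\ge s-C/X .
\]
Letting $X\to\infty$ proves the first assertion.

\emph{Step 4: special values.} By \eqref{I3} we have $I_3\ge L_0^2-CL_0$. So $s_c(x)=-\infty$ for $x<1$. A lowest weight vector has $I_3=h^2+O(h+1)$, so Lemma \ref{count} (2) gives $s_c(1)\ge\mu\sqrt2=2\pi\sqrt{(c-1)/6}$.

For the opposite bound, discard the finitely many summands with imaginary $m_i$. What remains is again a Cardy module. By \eqref{I3fock}, the operator $I_3$ on $\F_m$ is the charge for $c=1$ plus $\kappa^2o(uu'')$. Applying \eqref{I3} with $c=1$ gives
\[
I_3\ge L_0^2-CL_0+2\kappa^2\sum_{n>0}n^2a_{-n}a_n .
\]
So each summand contributes to $\mathcal N(N,1,\eta)$ at most the number of partitions $\lambda$ with $\sum\lambda_j^3\le C\eta N^2$. This number is at most $\exp(C\eta^{1/4}\sqrt N)$. Lemma \ref{count} (1) now gives $s_c(1)\le\mu\sqrt2$.

Finally, put $\beta_*=\pi\sqrt{c/6}$. At $\beta=\beta_*$, formulas \eqref{onepoint} and \eqref{I3} give $\omega(T)=1$ and $\omega(J_3)=x_*$. By \eqref{PB} for the free Gibbs state,
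\[
f_c(\beta T+\alpha J_3)+\beta+\alpha x\ge2\beta_*+\alpha(x-x_*)
\]
for all $\beta\in\R$ and $\alpha>0$. By \eqref{series}, equality holds at $\beta=\beta_*$ up to $O(\alpha^2)$. The last assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}\label{proofexp}

We first explain the idea. We cut off the interaction at a scale $\Lambda$ which is a small negative power of $\alpha$. Perturbation theory for the resulting bounded interaction converges uniformly in $R$. By Proposition \ref{garding}, the discarded part is bounded below by the number of excitations of momentum comparable to $\Lambda$. Such excitations are exponentially rare.

Let $Q=\oint_Rv$ and $Z_R=\Tr e^{-H_0-\alpha Q}$. Let $\chi$ be a fixed smooth cutoff, rescaled to the scale $\Lambda$. With $A$ as in Proposition \ref{garding}, choose a smooth even function $0\le\zeta\le1$ which equals $1$ on $A^{-1}\le|k|\le A$ and is supported in $(2A)^{-1}\le|k|\le2A$. Put $E=\sum_k\zeta(k/\Lambda)n_k$. For $t\in\{0,1\}$ define
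\[
\Phi_t=\log\Tr\big(e^{-H_0+tE}e^{-\alpha Q_\chi}\big).
\]
Below, $\delta>0$ denotes a small constant.

\begin{lem}\label{sandwich}
If $\Lambda$ is large and $\alpha\Lambda^d\le1$, then
\[
2\Phi_0-\Phi_1-CRe^{-\delta\Lambda}\le\log Z_R\le\Phi_1+C .
\]
\end{lem}

\begin{proof}
Proposition \ref{garding} gives
\[
-E-C\le\alpha(Q-Q_\chi)\le E+CD_{d-1}(A\Lambda,\infty).
\]
By Golden-Thompson, $\log\Tr e^{-H_0+E-\alpha Q_\chi}\le\Phi_1$. This gives the upper bound.

The operator $Q_\chi$ conserves momentum and charge, so it commutes with $H_0$. Hence $\Phi_0=\log\Tr e^{-H_0-\alpha Q_\chi}$. Let $\rho$ be the corresponding Gibbs state. By \eqref{PB}, we have $\rho(E)\le\Phi_1-\Phi_0$ and
\[
\log Z_R\ge\Phi_0-\rho(E)-C\rho\big(D_{d-1}(A\Lambda,\infty)\big).
\]
The modes $|k|>2\Lambda$ are free in $\rho$, so the last term is $O(Re^{-\delta\Lambda})$.
\end{proof}

Let $\omega_{R,t}$ be the Gibbs state of $H_0-tE$. It is quasi-free, with
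\[
\omega_{R,t}(\psi_k\psi_k^*)=\big(1+e^{\beta k-\mu-t\sgn(k)\zeta(k/\Lambda)}\big)^{-1}.
\]
This is a smooth function of $k$, with derivatives bounded uniformly in $\Lambda$. We have
\begin{equation}\label{Phi}
\Phi_t=R\big(p_0+O(e^{-\delta\Lambda})\big)+o(R)+\log\omega_{R,t}\big(e^{-\alpha Q_\chi}\big).
\end{equation}
Let $\widetilde K_n$ be the $n$-th cumulant of $Q_\chi$ in $\omega_{R,t}$. The following bound is a standard one for fermions, see for example \cite{Les}.

\begin{lem}\label{tree}
There is $\nu\ge d$ such that $|\widetilde K_n|\le R\,n!\,(C\Lambda^\nu)^n$ for all $n\ge1$.
\end{lem}

\begin{proof}
Undo the normal ordering by Wick's theorem. Then $Q_\chi=\int_0^{2\pi R}U(y)\,dy$, where $U(y)$ is an even polynomial of degree at most $2d$ in the fields
\[
R^{-1/2}\sum_k\chi(k)k^ae^{iky}\psi_k,\qquad a\le d,
\]
and their adjoints. Its coefficients are $O(\Lambda^d)$. These fields have norm $O(\Lambda^{d+1})$. Their two-point functions in $\omega_{R,t}$ have smooth, compactly supported symbols. By Poisson summation, their $L^1$ norms on the circle are $O(\Lambda^{2d+1})$. The cumulant $\widetilde K_n$ is the integral of the connected part of $\omega_{R,t}(U(y_1)\cdots U(y_n))$.

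We use the forest formula \cite{BK,AR}. For a polynomial $F$ in the variables $z_{ij}$, $1\le i<j\le n$, it states that
\[
F(1)=\sum_{\mathfrak f}\int_{[0,1]^{\mathfrak f}}\Big(\prod_{ij\in\mathfrak f}\frac{\p}{\p z_{ij}}\Big)F\big(z^{\mathfrak f}(s)\big)\,ds .
\]
The sum is over forests on $\{1,\dots,n\}$. The entry $z^{\mathfrak f}_{ij}(s)$ is the minimum of $s$ along the path from $i$ to $j$, and is $0$ if there is no path. With diagonal entries $1$, this matrix is positive semidefinite.

Let $F$ be the Wick expansion of $\omega_{R,t}(U(y_1)\cdots U(y_n))$, with each contraction between $U(y_i)$ and $U(y_j)$ multiplied by $z_{ij}$. Each term of the forest formula factorizes over the components of $\mathfrak f$. So the connected part is the sum over spanning trees.

Each derivative contracts one pair of fields. Choose unit vectors $e_i\in\R^n$ with Gram matrix $z^{\mathfrak f}(s)$. The remaining Wick sum is the expectation of a product of fields, those at $y_i$ tensored with $e_i$, in the state of $n$ independent copies of the fermion. It is therefore at most the product of the norms of these fields.

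There are $n^{n-2}\le e^nn!$ trees. For each tree there are at most $C^n$ choices of monomials and contracted pairs. Integrating along the edges of the tree costs $R\,(C\Lambda^{2d+1})^{n-1}$. The lemma follows.
\end{proof}

\begin{lem}\label{fixedorder}
For each fixed $n$, $|\widetilde K_n-K_{n,R}|\le C_nRe^{-\delta\Lambda}$.
\end{lem}

\begin{proof}
Expand both cumulants into connected Wick pairings of an ordered product of $n$ vertices. Call a line \emph{thermal} if its creator stands to the left of its annihilator. Every line inside a single vertex is thermal. In either state, a thermal line of momentum $k$ has weight at most $Ce^{-\beta|k|}$, and any other line has weight at most $1$.

Apply conservation of momentum to the first $i$ vertices together. It shows that the thermal and the nonthermal lines leaving this group carry the same total $|k|$. So the largest momentum $k_{\max}$ in a pairing is at most the sum of the thermal momenta. The weight of the pairing is therefore bounded by $C_n\jb{k_{\max}}^{C_n}e^{-\beta k_{\max}}$.

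A connected pairing with $e$ lines has the prefactor $R^{n-e}$. It has at most $(C\lambda R)^{e-n+1}$ assignments of momenta with $k_{\max}\le\lambda$, for $\lambda\ge1$. The two expansions agree term by term when $k_{\max}<\Lambda/2A$. The remaining terms sum to $O(Re^{-\delta\Lambda})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Take $\Lambda=\alpha^{-1/2\nu}$ with $\alpha$ small. The function $z\mapsto\omega_{R,t}(e^{zQ_\chi})$ is entire, since $Q_\chi$ is bounded. By Lemma \ref{tree}, its cumulant series converges in a disc containing $-\alpha$, and so represents its logarithm there. The $n$-th term at $z=-\alpha$ is at most $R(C\sqrt\alpha)^n$. Thus the terms with $n>2N+2$ contribute $O(R\alpha^{N+1})$.

For the other terms use Lemma \ref{fixedorder} and \eqref{cumlimit}. Note that $e^{-\delta\Lambda}$ is smaller than every power of $\alpha$. By \eqref{Phi}, for both $t=0$ and $t=1$,
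\[
\limsup_{R\to\infty}\Big|\frac{\Phi_t}R-p_0-\sum_{n=1}^N\frac{(-\alpha)^n}{n!}K_n(v)\Big|=O(\alpha^{N+1}).
\]
Lemma \ref{sandwich} transfers this estimate to $R^{-1}\log Z_R$. Proposition \ref{recursion} identifies the coefficients.
\end{proof}

\appendix

\section{The KdV charges in the chiral boson}\label{kdv}

The charges of \cite{BLZ} are $I_3=o(J_3)$ and $I_5=o(J_5)$, where
\[
J_3=T_{(-1)}T,\qquad J_5=T_{(-1)}T_{(-1)}T-\frac{c+2}{12}(\p T)_{(-1)}\p T .
\]
Both are symmetric in every unitary module. At $c=-2$ they are known to be free fermion charges \cite{DMS}. We show that for larger $c$ they differ from these by terms that are essentially positive.

\begin{prop}\label{kdvelliptic}
For $c>1$, the fields $J_3$ and $J_5$ are elliptic.
\end{prop}

\begin{proof}
Primes denote $\p$, and products of $u,u',\dots$ are normally ordered in $\B$. The boson-fermion correspondence reads
\[
1+\sum_{j\ge0}\frac{z^{j+1}}{j!}w_j=\exp\Big(\sum_{j\ge1}\frac{z^j}{j!}\p^{j-1}u\Big).
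\]
It gives
\[
w_3\equiv\tfrac14(u^4+uu''),\qquad w_5\equiv\tfrac16\big(u^6+5u^3u''+(u'')^2\big).
\]
Let $T^0=\frac12u^2$, with modes $L_n^0$. On $\B$ we have
\[
T_{(-1)}=L^0_{-2}+i\kappa a_{-2},\qquad(\p T)_{(-1)}=L^0_{-3}+2i\kappa a_{-3}.
\]
Here $a_{-n}$ is multiplication by $\p^{n-1}u/(n-1)!$, and $[L^0_{-j},a_{-n}]=na_{-n-j}$. Expanding with these rules, we obtain
\begin{align*}
J_3&\equiv\tfrac14u^4+\big(\kappa^2+\tfrac12\big)uu'',\\
J_5&\equiv\tfrac18u^6+\tfrac56(\kappa^2+1)u^3u''+\big(\kappa^4+\tfrac43\kappa^2+\tfrac{19}{48}\big)(u'')^2,\\
U&:=-(\p T^0)_{(-1)}\p T^0\equiv\tfrac13u^3u''+\tfrac1{12}(u'')^2 .
\end{align*}
Since $\frac{c+2}{12}=\kappa^2+\frac14$, it follows that
\[
J_3\equiv w_3+\frac{c+2}{12}uu'',\qquad J_5\equiv\frac34w_5+\frac{c+2}{12}\Big(\frac52U+\big(\kappa^2+\tfrac78\big)(u'')^2\Big).
\]
At $R=1$, the first formula becomes
\begin{equation}\label{I3fock}
I_3=\sum_k|k|^3n_k+\frac7{960}+\frac{c+2}{12}\Big(2\sum_{n>0}n^2a_{-n}a_n+\frac1{120}\Big)
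\end{equation}
on $\F$. So $J_3$ is elliptic.

For $J_5$, the operators $o(w_5)$ and $o((u'')^2)$ are, up to constants, $\sum|k|^5n_k$ and $2\sum_{n>0}n^4a_{-n}a_n$. The operator $o(U)$ is $2\sum_{n>0}n^2L^0_{-n}L^0_n$ plus an affine function of $L^0_0=\sum|k|n_k$. The affine term is bounded below by $-\epsilon\sum|k|^5n_k-C_\epsilon$ for every $\epsilon>0$. So $J_5$ is elliptic.
\end{proof}

\begin{rmk}
Ellipticity depends only on the top component. So Theorem \ref{cardy} applies to $\beta T+\alpha J_3$ for all $\beta\in\R$ and $\alpha>0$. It also applies to $\beta T+\alpha J_3+\alpha'J_5$ for all $\beta,\alpha\in\R$ and $\alpha'>0$.
\end{rmk}

\end{document}
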